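\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hop}{\mathrm{hop}}

\title{Faster Algorithms for All-Pairs Shortest Paths\\ with Few Weights or Euclidean Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All-pairs shortest paths (APSP) is a basic graph problem, and for arbitrary weights its known exponent is close to 3. We study directed graphs in which at most $d$ distinct weights leave each vertex. For these graphs, [Abboud et al.\ 25] gave the bound $\tilde O(d\,n^{(3+\omega)/2})$, used additive combinatorics to get a small non-explicit saving over cubic time for $d\le n^{3-\omega-\delta}$, and asked for an elementary method. We give one. It runs in expected time $O(\sqrt d\,n^{(3+\omega)/2+\epsilon})$, which is $O(\sqrt d\,n^{2.626})$ by $\omega\le 9/4$ [OpenAI 26]. If $\omega=2$, this matches the bound of [Zwick 02] for weights in $\{0,\dots,d\}$. The same method solves APSP in expected time $O(n^{2.667})$ for any graph whose vertices are points in the plane and whose weights are the edge lengths, given to $O(\log n)$ bits. Here the previous bound was $O(n^{2.907})$ [Chan 07].
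\end{abstract}

\section{Introduction}

Let $G$ be a directed graph on $V=[n]$ without negative cycles. Let $W$ be its weight matrix, where $W_{u,v}=\infty$ if $(u,v)$ is not an edge. The APSP problem asks for the matrix $D$ of distances in $G$. Its basic tool is the min-plus product, defined by $(A\star B)_{i,j}=\min_k\{A_{i,k}+B_{k,j}\}$. Alman and Vassilevska Williams~\cite{AW} recently gave the first truly subcubic algorithm for APSP, with running time $O(n^{2.9995})$. The exponent has since been lowered~\cite{Maj,SY}, but it remains close to 3.

Much better bounds are known for restricted weights. For weights in $\{0,\dots,d\}$, Zwick's algorithm~\cite{Zwick} takes time $\tilde O(d^{1/(4-\omega)}n^{2+1/(4-\omega)})$, where $\omega$ is the matrix multiplication exponent. This is $\tilde O(\sqrt d\,n^{2.5})$ if $\omega=2$. One may ask whether the weights have to be small, or whether it is enough that they are few.

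\begin{definition}
A graph is a \emph{$d$-weights graph} if the edges leaving each vertex have at most $d$ distinct weights. More generally, following Fischer~\cite{Fis}, an $n\times n$ matrix $B$ has \emph{select-plus rank} at most $d$ if there are functions $\phi_1,\psi_1,\dots,\phi_d,\psi_d:[n]\to\mathbb Z$ such that every finite entry satisfies
\[
B_{k,j}~=~\phi_l(k)+\psi_l(j)\quad\text{for some }l\in[d].
\]
\end{definition}

The weight matrix of a $d$-weights graph has select-plus rank at most $d$: let $\phi_l(k)$ be the $l$-th weight leaving $k$, and let $\psi_l=0$.

The case $d=1$ is node-weighted APSP, first solved in subcubic time by Chan~\cite{Chan}. Yuster~\cite{Yuster} introduced general $d$ and obtained $\tilde O(\sqrt d\,n^{2.75})$ if $\omega=2$. Abboud, Fischer, Jin, Vassilevska Williams and Xi~\cite{AFJVX} obtained $\tilde O(d\,n^{(3+\omega)/2})$, which is cubic at $d=\sqrt n$ even if $\omega=2$. Their main theorem gives time $O(n^{3-\epsilon})$ for $d\le n^{3-\omega-\delta}$, with a small non-explicit $\epsilon=\epsilon(\delta)$. Its proof uses the Balog--Szemer\'edi--Gowers theorem, and they ask whether elementary techniques can replace it. Their results also leave a polynomial gap to $\sqrt d\,n^{2.5}$ for every $d=n^\gamma$ with $0<\gamma<1$, even if $\omega=2$. Fischer~\cite{Fis} later computed min-plus products of select-plus rank $d$ in time $n^{3+o(1)}(d/n^{3-\omega})^{\Omega(1)}$, again through additive combinatorics.

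A second classical restriction is geometric. Suppose that the vertices are points in the plane, the edge set is arbitrary, and each weight is the length of its edge. Chan~\cite{Chan} solved this case in time $O(n^{3-(3-\omega)/8+\epsilon})$. This was $O(n^{2.922})$ in 2007, and it is $O(n^{2.907})$ with the current bound $\omega\le9/4$~\cite{OpenAI,Pass}.

\subsection{Our Result}

We work on a word RAM, and all input numbers are integers of absolute value $n^{O(1)}$. The notation $\tilde O$ hides polylogarithmic factors, and $O^*$ hides a factor $n^\epsilon$ for an arbitrarily small fixed $\epsilon>0$. Our algorithms always return the correct answer, and the time bounds hold in expectation. We assume $1\le d\le n$, and that a matrix of select-plus rank at most $d$ is given with its functions $\phi_l,\psi_l$.

Our main result answers the question of~\cite{AFJVX}, and closes the gap when $\omega=2$.

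\begin{theorem}\label{thm:few}
APSP in $d$-weights graphs can be solved in time $O^*(\sqrt d\,n^{(3+\omega)/2})=O(\sqrt d\,n^{2.626})$. The same holds whenever the weight matrix has select-plus rank at most $d$.
\end{theorem}

For example, $d=\sqrt n$ now takes time $O^*(n^{2.875})$. The theorem rests on a matrix algorithm, which also gives an explicit bound for the All-Edges Exact Triangle problem with few weights studied in~\cite{AFJVX}.

\begin{theorem}\label{thm:product}
Let $A,B,C$ be $n\times n$ matrices, where $B$ has select-plus rank at most $d$. In time $O^*(\sqrt d\,n^{(3+\omega)/2})$ we can compute $A\star B$, and count for every finite $C_{i,j}$ the indices $k$ with $A_{i,k}+B_{k,j}=C_{i,j}$.
\end{theorem}

With some geometry, the method extends to Euclidean weights.

\begin{theorem}\label{thm:euclid}
Suppose that every vertex $v$ is given with a point $p_v\in\mathbb Z^2$, and that every edge $(u,v)$ has a nonnegative integer weight within $1$ of $\|p_u-p_v\|$. Then APSP can be solved in time $O^*(n^{(3+\omega)/2}+n^{8/3})=O(n^{2.667})$.
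\end{theorem}

If we first multiply the coordinates by $n^{c+1}$, Theorem~\ref{thm:euclid} gives the distances for the unrounded lengths with additive error $n^{-c}$. For comparison, a single min-plus product by Chan's method costs $O^*(n^{2.75})$ even if $\omega=2$.

These results have some limits. The algorithms of~\cite{AFJVX,Fis} are deterministic, and that of~\cite{Chan} accepts real coordinates. For $d$ close to 1, the rectangular refinement in~\cite{AFJVX} can be faster than Theorem~\ref{thm:few}, and for $d$ close to $n^{3-\omega}$ the general APSP algorithms are faster. A conditional lower bound of $\sqrt d\,n^{2.5-o(1)}$ appears in~\cite{AFJVX}, but hypotheses of that kind were refuted in~\cite{AW}, so we do not claim optimality.

\subsection{Overview of our algorithms}

We start from the idea behind the bounded-difference min-plus product of Chi, Duan and Xie~\cite{CDX}. They compress an instance at random, multiply matrices of polynomials, and then find and subtract the terms caused by collisions. They use the bounded-difference property to find those terms. We show how to find them when the entries are large and neighboring entries are unrelated. In this overview we take $\omega=2$.

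\paragraph{The basic algorithm.}
We want to count the solutions of $A_{i,k}+B_{k,j}=C_{i,j}$. Counting them modulo a random prime $p\approx M$ costs $Mn^2$. If $B_{k,j}=\phi_l(k)+\psi_l(j)$, the congruence reads
\[
A_{i,k}+\phi_l(k)~\equiv~C_{i,j}-\psi_l(j)\pmod p.
\]
For fixed $i$ and $l$, one side depends only on $k$ and the other only on $j$, so we can match the sides by sorting. As many as $dn^3$ tuples $(i,l,k,j)$ may make the two sides equal as integers. These tuples cause no error, and we skip them in whole groups. Only about $dn^3/M$ tuples make the sides congruent but unequal, and we list those. Taking $M=\sqrt{dn}$ gives time $\sqrt d\,n^{2.5}$.

\paragraph{The recursive algorithm for shortest paths.}
Squaring $W$ destroys its structure. So, as in~\cite{AFJVX}, we run $h$ Bellman--Ford steps from $n/h$ sampled vertices, for $h=1,2,4,\dots$. With our product this would cost $hMn^2+dn^3/M$, which loses a factor $\sqrt h$. We remove the loss by making every vertex active in only $\tilde O(1)$ of the $h$ steps. The cost then becomes $hMn^2+dn^3/(hM)$, and we take $M$ smaller by a factor $h$.

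\paragraph{Euclidean weights.}
At a given precision, the distance $\|p-q\|$ has the form $\phi(p)+\psi(q)$ on certain products of thin regions, which we call boxes. Every pair of points lies in only $\tilde O(1)$ boxes, so the basic algorithm handles all boxes with many points. We then prove that any product set on which the distance has this form splits into few pieces, each inside a box. This lets us list the remaining solutions by range searching.

\subsection{Related work}

The use of a random prime in the method of~\cite{CDX} is due to Chi, Duan, Xie and Zhang~\cite{CDXZ}. Counting modulo a prime and subtracting false positives also appears in nondeterministic algorithms~\cite{CGIMPS} and in 3SUM with preprocessing~\cite{KPS}. The rearrangement above is Fredman's trick~\cite{Fredman}. Fischer, Jin and Xu~\cite{FJX} use a similar relaxed equation for low-rank 3SUM. They list its true solutions, and turn to additive combinatorics when there are too many.

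Our levels of sampled vertices follow~\cite{Zwick,AFJVX}. The idea of inserting sources in random batches of doubling size comes from the filtered broadcast of Bernstein and Nanongkai~\cite{BN} for distributed APSP. Our boxes are modeled on the rectangles in Wolff's work on circle tangencies~\cite{Wolff}, although we use none of its results.

\subsection{Structure of our paper}

Section~\ref{sec:basic} gives the basic algorithm and proves Theorem~\ref{thm:product}. Section~\ref{sec:apsp} reduces APSP to products of sparse matrices with $W$ and proves Theorem~\ref{thm:few}. Section~\ref{sec:euclid} treats Euclidean weights.

\section{Basic algorithm}\label{sec:basic}

We assume throughout that $n$ is a sufficiently large power of two. In this section $A$ and $C$ are $m\times n$ matrices with $m\le n$, and $B$ is an $n\times n$ matrix. Entries may be $\infty$, and $f$ denotes the number of finite entries of $A$. We describe the structure of $B$ in a form that will also serve in Section~\ref{sec:euclid}.

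\begin{definition}
A \emph{rectangle} is a set $K\times J\subseteq[n]^2$ together with functions $\phi:K\to\mathbb Z$ and $\psi:J\to\mathbb Z$ with values bounded by $n^{O(1)}$. A \emph{cover} of $B$ is a list of rectangles and a table that assigns one rectangle, called the \emph{owner}, to every finite entry $B_{k,j}$. The owner must contain $(k,j)$ and satisfy $B_{k,j}=\phi(k)+\psi(j)$. The \emph{thickness} of a cover is the largest number of rectangles containing one position. Its \emph{perimeter} is the sum of $|K|+|J|$ over all rectangles.
\end{definition}

Nothing is required of a rectangle at the positions that it does not own. Call a triple $(i,k,j)$ \emph{exact} if $A_{i,k}+B_{k,j}=C_{i,j}<\infty$. We will prove the following lemma.

\begin{lemma}\label{lem:count}
Suppose that we have a cover of $B$ with thickness at most $d$ and perimeter at most $\pi$. For any integer $M$ with $2\le M\le n$, we can count the exact triples of every pair $(i,j)$ in expected time
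\begin{equation}\label{eq:cost}
O^*\!\left(Mn^\omega+m\pi+fdn/M\right).
\end{equation}
\end{lemma}

Choose a prime $p\in[M,2M]$ uniformly at random. A triple is \emph{congruent} if its three entries are finite and $A_{i,k}+B_{k,j}\equiv C_{i,j}\pmod p$. It is \emph{false} if it is congruent but not exact.

\subsection{Handle congruent triples}

We use the encoding of Alon, Galil and Margalit~\cite{AGM}. In $A$ and $B$, replace each finite entry $a$ by the monomial $x^{a\bmod p}$, and replace $\infty$ by $0$. Multiply the two matrices over $\mathbb Z[x]$ and reduce the result modulo $x^p-1$. In entry $(i,j)$, the coefficient of $x^{C_{i,j}\bmod p}$ is the number of congruent triples of $(i,j)$. The degrees are $O(M)$, so this takes time $O^*(Mn^\omega)$.

\subsection{Handle false triples}

For every row $i$ and every rectangle $(K\times J,\phi,\psi)$ we do the following.

\begin{itemize}
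\item Compute $a_k=A_{i,k}+\phi(k)$ for $k\in K$ and $c_j=C_{i,j}-\psi(j)$ for $j\in J$, leaving out infinite values. Call $(k,j)$ a \emph{collision} if $a_k\equiv c_j\pmod p$ and $a_k\ne c_j$.
\item Sort each of the two lists by residue modulo $p$, and then by value. A \emph{segment} is a maximal set of indices with the same value in one list.
\item For each residue, go through all pairs of segments with that residue, one from each list. If their values are equal, skip the pair without reading its indices. Otherwise list all $(k,j)$ in their product.
\item For every listed $(k,j)$, check whether $B_{k,j}$ is finite and owned by the current rectangle. If so, subtract one from the count of $(i,j)$.
\end{itemize}

The listed pairs are exactly the collisions. At most $|K|$ pairs of segments are skipped, because a value occurs in at most one segment of each list.

\begin{lemma}\label{lem:collisions}
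The expected number of collisions, over all rows and rectangles, is $\tilde O(fdn/M)$.
\end{lemma}

\begin{proof}
Fix a finite entry $A_{i,k}$. There are at most $dn$ ways to choose an index $j$ and a rectangle containing $(k,j)$. Such a choice gives a collision only if $a_k-c_j$ is nonzero and divisible by $p$. A nonzero integer bounded by $n^{O(1)}$ has $O(\log n/\log M)$ prime factors in $[M,2M]$, and this interval contains $\Omega(M/\log M)$ primes. So each choice gives a collision with probability $O(\log n/M)$.
\end{proof}

\subsection{Correctness and Time Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Take a triple $(i,k,j)$ with three finite entries. For row $i$ and the owner of $B_{k,j}$ we have
\[
a_k-c_j~=~A_{i,k}+B_{k,j}-C_{i,j}.
\]
Thus $(k,j)$ is a collision there if and only if the triple is false. Other rectangles never subtract this triple. Hence each false triple is subtracted once, and nothing else is subtracted. The running time has three parts:
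\begin{enumerate}
\item The product of polynomial matrices takes $O^*(Mn^\omega)$.
\item Sorting the lists and skipping equal segments take $\tilde O(m\pi)$.
\item Listing and checking the collisions take $\tilde O(fdn/M)$ in expectation, by Lemma~\ref{lem:collisions}.\qedhere
\end{enumerate}
\end{proof}

We pass to the min-plus product by standard scaling, as in~\cite{CDXZ}. Let $A^{(t)}=\lfloor A/2^t\rfloor$ and $B^{(t)}=\lfloor B/2^t\rfloor$, entry by entry. A \emph{test at scale $t$} receives a matrix $C$ and decides, for every $(i,j)$, whether it has an exact triple with respect to $A^{(t)},B^{(t)},C$.

\begin{lemma}\label{lem:scaling}
The product $A\star B$ can be computed with $O(\log n)$ tests and $\tilde O(mn)$ further time.
\end{lemma}

\begin{proof}
Let $C^{(t)}=A^{(t)}\star B^{(t)}$. Once $2^t$ exceeds the absolute values of all finite input entries, the finite entries of $C^{(t)}$ lie in $\{-2,-1,0\}$. For every $t$, the finite entries satisfy $C^{(t)}_{i,j}-2C^{(t+1)}_{i,j}\in\{0,1,2\}$. So, going down to $t=0$, we have three possible values for each entry at each scale. We test all three and keep the least one that passes. If none passes, the entry is $\infty$.
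\end{proof}

\begin{corollary}\label{cor:rank}
Let $B$ have select-plus rank at most $d$. After preprocessing $B$ in time $\tilde O(dn^2)$, any product $A\star B$ can be computed in time~\eqref{eq:cost} with $\pi=dn$.
\end{corollary}

\begin{proof}
If $B_{k,j}=\phi_l(k)+\psi_l(j)$, then $B^{(t)}_{k,j}-\lfloor\phi_l(k)/2^t\rfloor-\lfloor\psi_l(j)/2^t\rfloor\in\{0,1\}$. Hence $B^{(t)}$ has a cover by $2d$ rectangles on $[n]\times[n]$, and we find the owners by trying all of them. Apply Lemmas~\ref{lem:count} and~\ref{lem:scaling}.
\end{proof}

Theorem~\ref{thm:product} follows from Lemma~\ref{lem:count} and Corollary~\ref{cor:rank} with $m=n$, $f\le n^2$ and $M=\lceil\sqrt{dn^{3-\omega}}\rceil$. The term $dn^2$ is dominated because $d\le n$.

\section{Recursive Algorithm for Shortest Paths}\label{sec:apsp}

In this section we use the product as a black box and prove the following reduction.

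\begin{lemma}\label{lem:reduction}
Suppose that $A\star W$ and $A\star W^{T}$ can be computed in expected time~\eqref{eq:cost}, for all $A$ and $M$ as in Section~\ref{sec:basic}. Then APSP can be solved in expected time $O^*(\sqrt d\,n^{(3+\omega)/2}+n\pi)$.
\end{lemma}

Transposition preserves select-plus rank, so Lemma~\ref{lem:reduction} and Corollary~\ref{cor:rank} give Theorem~\ref{thm:few}.

For each pair with $D_{u,v}<\infty$, fix a shortest path $\Pi(u,v)$ with the fewest edges, and let $\hop(u,v)$ be its number of edges. We write $D[S,S']$ for a submatrix, and compare matrices entry by entry. For $S\subseteq V$, an \emph{$h$-table} is a matrix $E\ge D[S,V]$ with $E_{x,v}=D_{x,v}$ whenever $\hop(x,v)\le h$. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. Our main step, called an \emph{extension}, appends short paths to given estimates.

\begin{lemma}\label{lem:extension}
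Let $E$ be an $h$-table for $S$, where $h\le n$, and let $X$ be a matrix with $m\le n$ rows and with columns indexed by $S$. Put $Z=X\star D[S,V]$. Call $(i,v)$ \emph{near} if $Z_{i,v}=X_{i,x}+D_{x,v}<\infty$ for some $x\in S$ with $\hop(x,v)\le h$. We can compute a matrix $Y\ge Z$ using $\tilde O(h)$ products $A\star W$, each with $m$ rows, such that with high probability:
\begin{enumerate}
\item $Y_{i,v}=Z_{i,v}$ for all near pairs;
\item the matrices $A$ have $\tilde O(mn)$ finite entries in total, and the remaining work takes $\tilde O(hmn)$ time.
\end{enumerate}
The inequality $Y\ge Z$ holds for all random choices, and needs only $E\ge D[S,V]$.
\end{lemma}

We prove this in Section~\ref{sec:extension}, after describing how it is used. Let $L=\lceil(\log_2 n)/6\rceil$. For $0\le l\le L$, let $S_l$ consist of the first $n/2^l$ vertices of one random permutation, and let $h_l=2^{l+1}\lceil c_0\ln n\rceil$ for a large constant $c_0$. A fixed set of $h_l/2$ vertices misses $S_l$ with probability at most $n^{-c_0}$. So with high probability, for all $l$,
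\begin{equation}\label{eq:hit}
\text{any $h_l/2$ consecutive vertices of any path $\Pi(u,v)$ include a vertex of $S_l$.}
\end{equation}
The algorithm builds an $h_l$-table $E^l$ for every $S_l$, and then computes $D[S_l,S_l]$ for $l=L,\dots,0$.

\begin{itemize}
\item Start with the matrix that has $0$ on the diagonal and $\infty$ elsewhere. Apply $E\leftarrow\min(E,E\star W)$ a total of $h_0$ times to get $E^0$.
\item For $l=0,\dots,L-1$, extend $X=E^l[S_{l+1},S_l]$ with the table $E^l$. Restrict the result to the columns $S_l$ and extend it again with the same table. This gives $E^{l+1}$. Build the tables of the reversed graph in the same way.
\item Run the Floyd--Warshall algorithm on $E^L[S_L,S_L]$ to get $D[S_L,S_L]$.
\item For $l=L-1,\dots,0$, extend $D[S_{l+1},S_{l+1}]$ with $E^{l+1}$ to get $D[S_{l+1},V]$. In the reversed graph, extend the transpose of $D[S_{l+1},S_l]$ with the table for $S_{l+1}$, and call the result $Y$. For $u,v\in S_l$, set $D_{u,v}=\min(E^l_{u,v},Y_{v,u})$.
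\end{itemize}

\subsection{Handle one extension}\label{sec:extension}

We first describe the process for a single row of $X$ and omit the row index. The \emph{sources} are the vertices $x\in S$ with $X_x<\infty$. A \emph{key} is a pair consisting of a length and a number of edges, and keys are compared lexicographically. Each vertex $v$ holds a key $y_v$. Initially this is $(X_v,0)$ if $v$ is a source, and $(\infty,0)$ otherwise.

For fixed keys, the \emph{search} from a source $x$ builds disjoint layers $F_0(x),\dots,F_h(x)$. It starts with $F_0(x)=\{x\}$, and step $t=1,\dots,h$ is as follows.

\begin{itemize}
\item For every $u\in F_{t-1}(x)$ with $E_{x,u}<\infty$ and every edge $(u,v)$, the source $x$ makes to $v$ the \emph{offer} $(X_x+E_{x,u}+W_{u,v},\,t)$. The offer is \emph{accepted} if it is smaller than $y_v$.
\item A vertex $v$ joins $F_t(x)$ if it is in no earlier layer of $x$, and in this step it accepts an offer from $x$ of length at most $X_x+E_{x,v}$.
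\end{itemize}

The process has one phase for each rate $q=1/n,2/n,4/n,\dots,1$. In a phase we draw a fresh sample $R$, which contains each source independently with probability $q$. We run the searches from all sources in $R$ while the keys stay fixed, so these searches do not affect each other. At the end of the phase, each vertex replaces its key by the least offer it accepted, if there is one. The output $Y_v$ is the length in the final key.

\begin{lemma}\label{lem:near}
We have $Y_v\ge Z_v$, with equality if $v$ is near.
\end{lemma}

\begin{proof}
Every offer to $v$ has length at least $X_x+D_{x,v}$ for some source $x$, and the initial length is also at least $Z_v$. This gives the inequality.

For the equality, give a walk that starts at a source $x$ the key $(X_x+\text{length},\ \text{number of edges})$. When $Z_v<\infty$, let $z_v=(Z_v,\tau_v)$ be the least key of a walk ending at $v$. If $v$ is near, then $\tau_v\le h$. By induction on $t$, every $u\in F_t(x)$ is reached from $x$ by a walk with $t$ edges and length at most $E_{x,u}$. Hence every offer to $v$ is at least $z_v$, and $y_v\ge z_v$ at all times.

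We prove the following by induction on $\tau_v\le h$. The final key of $v$ is $z_v$, and in some phase there is $x\in R$ with $v\in F_{\tau_v}(x)$ and $X_x+E_{x,v}=Z_v$.

If $\tau_v=0$, the initial key is $z_v$, and we take $x=v$ in the last phase. Otherwise, let $(u,v)$ be the last edge of a walk with key $z_v$. Then $z_u=(Z_v-W_{u,v},\tau_v-1)$. By the claim for $u$, some sampled source makes the offer $z_v$ to $v$. Consider the first phase in which this happens, and let $x$ be such a source. In that phase $y_v>z_v$, so the offer is accepted and $y_v$ becomes $z_v$.

This offer gives a walk from $x$ to $v$ with $\tau_v\le h$ edges and length at most $Z_v-X_x\le D_{x,v}$. The walk is therefore shortest, and so $E_{x,v}=D_{x,v}=Z_v-X_x$. If $v$ were in a layer $F_t(x)$ with $t<\tau_v$, some walk to $v$ would have key at most $(Z_v,t)<z_v$, which is impossible. Thus $v$ joins $F_{\tau_v}(x)$.
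\end{proof}

\begin{lemma}\label{lem:few}
For some $\lambda=O(\log n)$, with high probability every vertex accepts offers from at most $\lambda$ sampled sources in each phase.
\end{lemma}

\begin{proof}
Fix the keys $y$ at the start of a phase with rate $q$, and consider the searches from all sources, sampled or not. Let $o(x,v)$ be the least offer from $x$ to $v$, or $(\infty,0)$ if there is none. Let $\Lambda(v)=\{x:o(x,v)<y_v\}$. These do not depend on the sample $R$ of this phase. Write $y',F',o',\Lambda'$ for the same objects at the start of the next phase.

We claim that a vertex in $F'_t(x)$ lies in $F_{t_0}(x)$ for some $t_0\le t$. This is clear for $t=0$. Suppose that $v$ joins $F'_t(x)$ through an offer along $(u,v)$. By induction, the old search makes an offer of the same length along $(u,v)$ in step $t$ or earlier. That offer is accepted, since $y_v\ge y'_v$. So $v$ is in an old layer by step $t$, which proves the claim.

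It follows that $o(x,v)\le o'(x,v)$. For every $x\in\Lambda'(v)$ we get
\[
o(x,v)~\le~o'(x,v)~<~y'_v~\le~o(x_1,v)\qquad\text{for all }x_1\in R.
\]
So if the sources are sorted by $o(\cdot,v)$, all of $\Lambda'(v)$ comes before every sampled source. With high probability this gives $|\Lambda'(v)|=O(\log n/q)$. The next sample has rate $2q$, so by the Chernoff bound it contains $O(\log n)$ members of $\Lambda'(v)$ with high probability. In the first phase, the entire sample has size $O(\log n)$ with high probability.
\end{proof}

\paragraph{Running the searches together.}
We perform step $t$ for all rows and all sampled sources at once. For a set $T\subseteq S$, form the matrix
\[
A_{i,u}~=~\min\{X_{i,x}+E_{x,u}~:~x\in T\cap R,\ u\in F_{t-1}(x)\text{ in row }i\}.
\]
Then $(A\star W)_{i,v}$ is the length of the best offer that $T\cap R$ makes to $v$ in this step. We say that $T$ \emph{responds} at $(i,v)$ if this offer is accepted.

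To tell the sources apart, draw $O(\lambda\log n)$ sets $T$, each containing every vertex of $S$ independently with probability $1/\lambda$. For each of the $\log_2 n$ bits of a vertex name, split $T$ into two parts according to that bit. Compute the products for $T$ and for all these parts. The set $T\cap R$ contains exactly one source with an accepted offer at $(i,v)$ if and only if, for every bit, exactly one part responds. In that case the responses spell out the source, and the product for $T$ gives its best offer.

In a fixed set of at most $\lambda$ sources, a given member is the only one in $T$ with probability at least $1/(3\lambda)$. The process defined above does not depend on the sets $T$. So by Lemma~\ref{lem:few} and a union bound, with high probability we learn the best accepted offer of every sampled source, in all phases and steps and at all $(i,v)$. These offers determine the layers and the new keys. Even when this fails, all lengths that we use have the form $X_{i,x}+E_{x,u}+W_{u,v}$, so $Y\ge Z$ still holds.

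There are $\tilde O(h)$ products. In one row and one phase, a vertex $v$ belongs to at most $\lambda+1$ layers of sampled sources: one for each source from which it accepts an offer, and possibly $F_0(v)$. Each such membership creates $\tilde O(1)$ finite entries, so there are $\tilde O(mn)$ in total. The other work takes $\tilde O(mn)$ time per step. This proves Lemma~\ref{lem:extension}.

\subsection{Correctness and Time Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Every computed estimate is an upper bound on the corresponding distance. Assume that~\eqref{eq:hit} holds and that all extensions succeed.

Clearly $E^0$ is an $h_0$-table. Suppose that $E^l$ is an $h_l$-table, and that $X\ge D[S_{l+1},S_l]$ is exact on pairs with at most $a$ hops. Consider $s\in S_{l+1}$ and $v$ with $r=\hop(s,v)\le a+h_l/2$. If $r\le h_l$, let $x=s$. Otherwise, by~\eqref{eq:hit}, the path $\Pi(s,v)$ has a vertex $x\in S_l$ at a position between $r-h_l$ and $r-h_l/2$. In both cases $X_{s,x}=D_{s,x}$ and $\hop(x,v)\le h_l$. So $(s,v)$ is near, and the extension returns $D_{s,v}$. Applying this with $a=h_l$ and then $a=3h_l/2$ shows that $E^{l+1}$ is an $h_{l+1}$-table.

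Consecutive vertices of $S_L$ on a path $\Pi(u,v)$ are at most $h_L/2$ edges apart. Hence the Floyd--Warshall step is correct.

Now suppose that $D[S_{l+1},S_{l+1}]$ is known. For $s\in S_{l+1}$, the last vertex of $S_{l+1}$ on $\Pi(s,v)$ shows that $(s,v)$ is near, so we get $D[S_{l+1},V]$. Let $u,v\in S_l$ with $D_{u,v}<\infty$. If $\Pi(u,v)$ meets $S_{l+1}$, its first vertex in $S_{l+1}$ shows that $(v,u)$ is near in the reversed graph, and $Y_{v,u}=D_{u,v}$. Otherwise the path has fewer than $h_{l+1}/2=h_l$ vertices, and $E^l_{u,v}=D_{u,v}$. Since $S_0=V$, we end with $D$.

For the running time, let $M_0=\sqrt{dn^{3-\omega}}$. An extension with a table of level $l$ has $O(n/2^l)$ rows. It makes $\tilde O(2^l)$ products with $\tilde O(n^2/2^l)$ finite entries in total. We use $M=\lceil M_0/2^l\rceil$ in these products, which is at least $2$ since $M_0\ge n^{3/8}$. The costs are as follows.
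\begin{enumerate}
\item Within one extension, the first term of~\eqref{eq:cost} sums to $O^*(M_0n^\omega)$, the second to $O^*(n\pi)$, and the third to $O^*(dn^3/M_0)$. The other work takes $\tilde O(n^2)$. There are $O(\log n)$ extensions.
\item The $O(\log n)$ products for $E^0$ obey the same bounds, with $l=0$.
\item The Floyd--Warshall step takes $O(|S_L|^3)=O(n^{2.5})$.
\end{enumerate}
The sum is $O^*(\sqrt d\,n^{(3+\omega)/2}+n\pi)$.

Finally, we check the output $\hat D\ge D$. Set its diagonal to zero, and use one more product to test whether $\hat D\le\hat D\star W$. The true distances pass this test. Conversely, if the test passes, induction along shortest paths gives $\hat D\le D$. If it fails, we start again. Any run takes expected time $O(n^6)$, and we can make all the bad events together have probability at most $n^{-6}$. So they do not change the expected time.
\end{proof}

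\section{Algorithm for Euclidean Weights}\label{sec:euclid}

Let $W$ be as in Theorem~\ref{thm:euclid}. We will perform a test at scale $t$ in time~\eqref{eq:cost} with $d=1$ and $\pi=n^{5/3}$. Fix $\delta=2^t$, and write $A,B,C$ for the three matrices of the test, so that $B=\lfloor W/\delta\rfloor$. Every finite entry satisfies
\begin{equation}\label{eq:round}
\bigl|\delta B_{k,j}-\|p_k-p_j\|\bigr|~\le~\delta.
\end{equation}
We identify vertices with their points, counted with multiplicity. Each geometric operation below has constant algebraic complexity and acts on $O(\log n)$-bit numbers, so it can be done exactly in $\tilde O(1)$ time.

Fix a small constant $\rho>0$. Two points are \emph{close} if their distance is at most $3\delta/\rho$. Consider nested square grids with side lengths $w=\delta,2\delta,4\delta,\dots$. Two cells of side $w$ are \emph{separated} if their centers are at least $2w/\rho$ apart. They form a \emph{cell pair} if they are separated and their parents are not. Any two points that are not close lie in some cell pair. Only $O(\log n)$ grids matter, and each cell is in $O(\rho^{-2})$ cell pairs.

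When we work in a cell pair $(U,U')$, we rescale so that its centers are at distance $1$. Each cell then has diameter at most $\rho$, and $\delta$ becomes a number $\eta$ with $n^{-O(1)}\le\eta\le\rho$.

A \emph{base} is a pair of points $p_0\in U$ and $q_0\in U'$. It defines Cartesian coordinates in which $p_0=(0,0)$ and $q_0=(r,0)$, where $r=1+O(\rho)$. We write $p\in U$ as $(x,y)$ and $q\in U'$ as $(r+x',y')$, so that $|x|,|y|,|x'|,|y'|\le\rho$. The quantity
\[
\Delta(p,q)~=~\|p-q\|-\|p-q_0\|-\|p_0-q\|+\|p_0-q_0\|
\]
measures how far the distance is from a function of $p$ plus a function of $q$.

\begin{lemma}\label{lem:identity}
Let $e=\|p-q_0\|-(r-x)$ and $e'=\|p_0-q\|-(r+x')$, and put
\[
\Phi(p,q)~=~yy'+(x'+e')e-xe'.
\]
Then $e=(\tfrac12+O(\rho))y^2$, $e'=(\tfrac12+O(\rho))y'^2$ and $|\Delta|=(1+O(\rho))|\Phi|$, with absolute constants.
\end{lemma}

\begin{proof}
Squaring the definitions gives $y^2=e(2(r-x)+e)$ and $y'^2=e'(2(r+x')+e')$. Since $0\le e,e'\le\rho$, the first two claims follow. Let $\sigma=\|p-q_0\|+\|p_0-q\|-r=(r+x'-x)+e+e'$. Substituting the two identities, we get
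\[
\|p-q\|^2-\sigma^2~=~(y-y')^2-2(r+x'-x)(e+e')-(e+e')^2~=~-2\Phi.
\]
Finally, $\Delta=\|p-q\|-\sigma$ and $\|p-q\|+\sigma=2+O(\rho)$.
\end{proof}

\begin{definition}
A product $P\times Q$ with $P\subseteq U$ and $Q\subseteq U'$ is \emph{thin} if, possibly after exchanging its two sides, there are a base in $P\times Q$ and a number $\theta\in[\sqrt\eta,1]$ such that all its points satisfy
\[
|x|~\le~\rho^{-2}\eta/\theta^2,\qquad |y|~\le~\rho^{-2}\eta/\theta,\qquad |y'|~\le~\theta.
\]
\end{definition}

\subsection{Handle large boxes}\label{sec:large}

We first place all thin products in a fixed family, which does not depend on $A$ or $C$. In this subsection, hidden constants may depend on $\rho$.

\begin{lemma}\label{lem:boxes}
In time $\tilde O(n^2)$ we can build a family of sets $K\times J\subseteq V^2$, called \emph{boxes}, such that:
\begin{enumerate}
\item each pair of vertices lies in $\tilde O(1)$ boxes;
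\item for any base in a box, $|\Delta|=O(\eta)$ throughout that box, which is $O(\delta)$ in the original units;
\item every thin product of vertices is contained in a box.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a cell pair $(U,U')$, and write $p^{(1)},p^{(2)}$ for the rescaled grid coordinates of a point $p$. After exchanging the axes if needed, all $p\in U$ and $q\in U'$ satisfy $|p^{(1)}-q^{(1)}|\ge1/2$, and the line $pq$ has slope in $[-2,2]$. Let $\Gamma$ be a sufficiently large multiple of $\rho^{-2}$. For each power of two $\theta\in[\sqrt\eta,1]$ and all integers $g,a,b$, put $z(p)=p^{(2)}-g\theta p^{(1)}$ and take the vertex sets
\begin{align*}
K~&=~\{p\in U:\ |p^{(1)}-a\eta/\theta^2|\le\Gamma\eta/\theta^2,\ \ |z(p)-b\eta/\theta|\le\Gamma\eta/\theta\},\\
J~&=~\{q\in U':\ |z(q)-b\eta/\theta|\le\Gamma\theta\}.
\end{align*}
The boxes are the nonempty sets $K\times J$ and $J\times K$, over all ordered cell pairs.

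Let $(p,q)\in K\times J$. Since $\eta/\theta\le\theta$, we have $|z(p)-z(q)|\le2\Gamma\theta$. So the slope of $pq$ is within $4\Gamma\theta$ of $g\theta$. Given $p,q$, the cell pair and $\theta$, this leaves $O(1)$ choices for $g$, and then $O(1)$ choices for $a$ and $b$. This proves the first claim. We build the family by listing these choices for each pair of vertices and sorting.

For the other claims, suppose that the line through a base has slope $\sigma$. The signed vertical distance of a point $v$ from this line is
\begin{equation}\label{eq:vertical}
z(v)-z(p_0)+(g\theta-\sigma)\bigl(v^{(1)}-p_0^{(1)}\bigr).
\end{equation}
Its absolute value is within a factor $\sqrt5$ of the distance from $v$ to the line.

If the base lies in $K\times J$, then $|g\theta-\sigma|=O(\theta)$. So~\eqref{eq:vertical} gives $|y|=O(\eta/\theta)$ on $K$ and $|y'|=O(\theta)$ on $J$. Also $|x|\le\|p-p_0\|=O(\eta/\theta^2)$. As $\eta\le\theta^2$, every term of $\Phi$ is $O(\eta)$, and Lemma~\ref{lem:identity} gives the second claim.

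Now take a thin product with its base. Round its $\theta$ up to a power of two, and choose $g$ with $|g\theta-\sigma|\le\theta$. With absolute constants, we have $|p^{(1)}-p_0^{(1)}|\le|x|+|y|=O(\rho^{-2}\eta/\theta^2)$. Then~\eqref{eq:vertical} gives $|z(p)-z(p_0)|=O(\rho^{-2}\eta/\theta)$ and $|z(q)-z(p_0)|=O(\theta)$. Let $a$ and $b$ be the integers nearest to $p_0^{(1)}\theta^2/\eta$ and $z(p_0)\theta/\eta$. The resulting box contains the product.
\end{proof}

Put $s=n^{1/3}$, and call a box \emph{large} if both of its sides have at least $s$ vertices. Let $B'$ agree with $B$ on close pairs and on pairs in large boxes, and let it be $\infty$ elsewhere.

\begin{corollary}\label{cor:large}
In time $\tilde O(n^2)$ we can find a cover of $B'$ with thickness $\tilde O(1)$ and perimeter $\tilde O(n^2/s)$.
\end{corollary}

\begin{proof}
In each large box choose a base. In the original units, let $\phi(k)$ and $\psi(j)$ be integers within $1$ of $\|p_k-q_0\|/\delta$ and $(\|p_0-p_j\|-\|p_0-q_0\|)/\delta$, respectively. By~\eqref{eq:round} and Lemma~\ref{lem:boxes}, the finite entries in the box satisfy $B_{k,j}=\phi(k)+\psi(j)+O(1)$. So $O(1)$ rectangles, with $\phi$ shifted by constants, cover them. The finite entries of close pairs are $O(1)$, and $O(1)$ rectangles on $V\times V$ with constant functions cover those.

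The thickness is $\tilde O(1)$ by Lemma~\ref{lem:boxes}. Hence the boxes have total area $\tilde O(n^2)$, and we can scan them to assign the owners. Each large box has $|K|+|J|\le2|K||J|/s$, which gives the perimeter.
\end{proof}

\subsection{Handle the remaining pairs}\label{sec:small}

Fix a row $i$. Call $(k,j)$ a \emph{candidate} if $A_{i,k}$ and $C_{i,j}$ are finite and
\begin{equation}\label{eq:candidate}
\bigl|\delta A_{i,k}+\|p_k-p_j\|-\delta C_{i,j}\bigr|~\le~\delta.
\end{equation}
This condition ignores the edge set. By~\eqref{eq:round}, every exact triple gives a candidate. We will list a small set of pairs that includes all candidates that are neither close nor in a large box.

\paragraph{Grouping the candidates.}
We use the cutting lemma in three dimensions~\cite{CEGS,AM}, in the following form. Fix $\epsilon>0$, and take $N$ semialgebraic sets of constant description complexity in $\mathbb R^3$. For every constant $\beta\ge2$, the space can be partitioned into $O(\beta^{3+\epsilon})$ regions of constant description complexity, each crossed by at most $N/\beta$ of the sets. Here a set crosses a region if it meets the region but does not contain it, and the constant in $O(\beta^{3+\epsilon})$ is independent of $\beta$. The partition can be found with $O(N)$ algebraic operations in expectation.

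\begin{lemma}\label{lem:groups}
In expected time $O^*(n^{3/2})$ we can write the set of candidates as a union of products $P\times Q$. They form $O(\log n)$ classes. Each class has a parameter $N=O(n)$, and consists of $O^*((n/N)^{3/2})$ products with $|P|,|Q|\le N$.
\end{lemma}

\begin{proof}
We use the usual primal--dual recursion. Represent $k$ by $(p_k,A_{i,k})\in\mathbb R^3$ and $j$ by $(p_j,C_{i,j})\in\mathbb R^3$. When either point is fixed, \eqref{eq:candidate} defines a semialgebraic set for the other.

Take a subproblem with at most $N$ indices on each side, where $N$ is a power of $\beta^4$. Apply the cutting lemma to the sets defined by the indices $j$. Divide the indices $k$ into $O(\beta^{3+\epsilon})$ groups of size at most $N/\beta^3$, each inside one region. For each group, output its product with the indices $j$ whose sets contain the region. At most $N/\beta$ indices $j$ remain undecided for this group. Repeat the step on the group and these indices, with the two sides exchanged.

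In expected time $\tilde O(N)$, this outputs $O(\beta^{6+2\epsilon})$ products and leaves $O(\beta^{6+2\epsilon})$ subproblems with at most $N/\beta^4$ indices on each side. At $N=1$ we check the pair directly. If $\beta$ is a large enough integer, there are $O((n/N)^{3/2+\epsilon})$ subproblems with parameter $N$. Each level of the recursion gives one class, and summing over the levels gives the time bound.
\end{proof}

\paragraph{Splitting a product.}
The next lemma is the main geometric step.

\begin{lemma}\label{lem:split}
Fix $\epsilon>0$, and let $\rho$ be small enough. Suppose that $P\times Q$ lies in one cell pair and consists of candidates. Then it can be partitioned into $O(n^\epsilon)$ thin products in time $\tilde O(n^\epsilon(|P|+|Q|))$.
\end{lemma}

\begin{proof}
Choose any base in $P\times Q$. Combining four instances of~\eqref{eq:candidate} cancels the entries of $A$ and $C$, and gives $|\Delta|\le4\eta$. So $|\Phi|\le5\eta$ on $P\times Q$, by Lemma~\ref{lem:identity}. Let $\theta$, the \emph{width}, be the largest of all the values $|y|$ and $|y'|$.

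If $\theta^2\le\eta/\rho$, the product is thin with parameter $\sqrt{\eta/\rho}$, and we stop. So assume that $\eta<\rho\theta^2$. By symmetry, we may also assume that some $q_1\in Q$ has $|y'_1|=\theta$. In $\Phi(p,q_1)$, the middle term is at most $2\rho\theta|y|$ in absolute value, and the last term is at most $|x|\theta^2$. Thus $(1-2\rho)\theta|y|\le5\eta+|x|\theta^2$, and
\begin{equation}\label{eq:y}
|y|~\le~10\eta/\theta+2|x|\theta\qquad\text{for all }p\in P.
\end{equation}
If every $p\in P$ has $|x|\le\eta/(\rho\theta^2)$, then~\eqref{eq:y} shows that the product is thin with parameter $\theta$, and again we stop.

Otherwise take $p_1=(x_1,y_1)\in P$ with $|x_1|>\eta/(\rho\theta^2)$, and let $e_1$ be its value of $e$. By~\eqref{eq:y} we have $|y_1|\le3|x_1|\theta$, so $e_1/|x_1|\le9\rho\theta^2$. Put $\mu=y_1/x_1$. For every $q\in Q$,
\[
\bigl|\mu y'+(x'+e')e_1/x_1-e'\bigr|~=~|\Phi(p_1,q)/x_1|~\le~5\rho\theta^2.
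\]
Since $e'=y'^2/2+O(\rho\theta^2)$, we get
\[
|y'|\cdot|y'-2\mu|~=~O(\rho\theta^2),
\]
with an absolute constant. So each $y'$ is within $O(\sqrt\rho\,\theta)$ of $0$ or of $2\mu$. Split $Q$ into two parts according to which of these values is nearer.

For each nonempty part $Q'$, choose $q'_0\in Q'$ and recurse on $P\times Q'$ with the base $(p_0,q'_0)$. We bound the new width in the old coordinates, where the new base line has slope $O(\theta)$. Each point of $P$ has $|y|=O(\rho\theta)$ by~\eqref{eq:y} and is within $\rho$ of $p_0$, so it is within $O(\rho\theta)$ of that line. Each point of $Q'$ is within $\rho$ of $q'_0$, and their values of $y'$ differ by $O(\sqrt\rho\,\theta)$. So it is within $O(\sqrt\rho\,\theta)$ of the line. The constants are again absolute, and for small $\rho$ the new width is at most $\rho^{1/4}\theta$.

The recursion stops once the width is at most $\sqrt\eta$, if not earlier. Its depth is therefore at most $1+2\log(1/\eta)/\log(1/\rho)$. Since $1/\eta=n^{O(1)}$, a small enough constant $\rho$ makes this at most $1+\epsilon\log_2n$. The recursion tree is binary, and each node takes time $\tilde O(|P|+|Q|)$.
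\end{proof}

The procedure for row $i$ is as follows.
\begin{itemize}
\item Compute the products of Lemma~\ref{lem:groups}.
\item Intersect each product with the cell pairs, by sorting its points by cell in every grid. Split each nonempty intersection into thin products by Lemma~\ref{lem:split}.
\item Discard each thin product with at least $s$ vertices on both sides. In the others, check $A_{i,k}+B_{k,j}=C_{i,j}$ for every pair $(k,j)$.
\end{itemize}

\subsection{Correctness and Time Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
To perform a test, apply Lemma~\ref{lem:count} to $A,B',C$, and run the procedure of Section~\ref{sec:small} for every row. Accept $(i,j)$ if either part finds an exact triple. Every accepted pair is then correct.

Conversely, let $(i,k,j)$ be exact. If $(k,j)$ is close or lies in a large box, the triple is counted with $B'$. Otherwise $(k,j)$ is a candidate in some cell pair, so it belongs to one of the thin products. A discarded product lies in a large box, by Lemma~\ref{lem:boxes}. Hence this product is not discarded, and the triple is checked.

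One test has the following costs.
\begin{enumerate}
\item Building the boxes and the cover takes $\tilde O(n^2)$.
\item Counting with $B'$ takes $O^*(Mn^\omega+mn^2/s+fn/M)$, by Corollary~\ref{cor:large}.
\item Grouping the candidates takes $O^*(n^{3/2})$ per row.
\item A product in a class with parameter $N$ gives thin products whose sides have total size $O^*(N)$, since each point is in $\tilde O(1)$ cell pairs. A thin product $P\times Q$ that we check has at most $\min(s,N)(|P|+|Q|)$ pairs. So the splitting and checking for one row take
\[
\sum_N O^*\!\left((n/N)^{3/2}\,N\min(s,N)\right)~=~O^*\!\left(n^{3/2}\sqrt s\right).
\]
\end{enumerate}
For $s=n^{1/3}$, both $n^2/s$ and $n^{3/2}\sqrt s$ equal $n^{5/3}$. By Lemma~\ref{lem:scaling}, we can therefore compute $A\star W$ in time~\eqref{eq:cost} with $d=1$ and $\pi=n^{5/3}$. The same holds for $W^T$, since the reversed graph also has Euclidean weights. Lemma~\ref{lem:reduction} gives the bound $O^*(n^{(3+\omega)/2}+n^{8/3})$, which is $O(n^{2.667})$ by $\omega\le9/4$.
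\end{proof}

\end{document}
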